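\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Brk}{Brk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\lam}{\lambda}

\begin{document}

\begin{frontmatter}

\title{Kummer Spaces in Division Algebras of Prime Power Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime different from the characteristic. We prove that every Kummer subspace of a central division algebra of degree $p^n$ has dimension at most $\binom{p}{2}((p-1)n+1)$. Thus the conjectured bound $pn+1$ holds for all division algebras up to a factor depending only on $p$. It holds as stated when the exponentiation form is nonsingular. We also prove an index reduction theorem for hypersurfaces of degree $p$ with arbitrary singularities. It follows that Matzri's bound on the symbol length in terms of forms of degree $p$ is optimal up to a factor of $p^2/2$.
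\end{abstract}

\begin{keyword}
Division Algebras, Kummer Spaces, Index Reduction, Symbol Length, Forms of Higher Degree
\MSC[2020] Primary 16K20; Secondary 11E76, 13D40, 16K50
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $A$ be a central simple algebra over an infinite field $F$, and let $k \geq 2$. An $F$-subspace $V \subseteq A$ is called $k$-Kummer if $V \cap F = 0$ and $v^k \in F$ for all $v \in V$. When $k$ is prime and $A$ is a division algebra, this says that the nonzero elements of $V$ are Kummer elements in the sense of \cite{CGMRV}. Each such space comes with a form of degree $k$.

\begin{defn}
The {\bf exponentiation form} of $V$ is $f_V(v) = v^k$. We call $V$ {\bf nonsingular} if the projective hypersurface $f_V = 0$ is smooth.
\end{defn}

A tensor product of $n$ symbol algebras of degree $k$ always contains a $k$-Kummer space of dimension $kn+1$. It is conjectured that this is the largest possible dimension when the product is a division algebra. The conjecture is stated in \cite{Matzri} and \cite{CGMRV} for $n=1$, by Chapman \cite{Chapman} for prime $k$, and by Chapman and Ure \cite{CU} in general.

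From now on $p$ is an odd prime. The conjecture grew out of a theorem of Matzri \cite[Section 3]{Matzri}: if $F$ contains a primitive $p$th root of unity, and all forms of degree $p$ over $F$ in more than $p^r$ variables are isotropic, then every Brauer class of exponent $p$ is a product of at most $p^{r-1}-1$ symbols. Larger Kummer spaces would give a better bound. If their dimension could grow exponentially with $n$, as the dimension of the algebra does, one could hope for a bound linear in $r$. Kummer spaces are also the linear parts of representations of generalized Clifford algebras, so an upper bound on their dimension is a lower bound on the size of these representations.

For $k=2$ the conjecture is part of the theory of quadratic forms, and for $k=3$ and $n=1$ it follows from \cite{Raczek} and \cite{MV}. It was proved for the generic symbol algebra of prime degree by Chapman, Grynkiewicz, Matzri, Rowen and Vishne \cite{CGMRV}, with an analogue in characteristic $p$ in \cite{CC}. For generic tensor products it was proved for $k=3$ in \cite{Chapman} and for $k=4$ in \cite{CU}. The proofs in the generic case pass to leading terms, which turns the question into one about monomials. An arbitrary division algebra admits no such reduction. For these algebras and $n \geq 2$, we know of no recorded bound better than the one of order $p^{2n}$ that comes from the trace form.

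In this paper we bound Kummer spaces in all division algebras of degree $p^n$, over any field of characteristic other than $p$. The algebra need not be generic or decomposable, and no roots of unity are required. Our main result (Theorem~\ref{main}) is that every $p$-Kummer subspace $V$ satisfies
$$\dim V \leq \binom{p}{2}\bigl((p-1)n+1\bigr).$$
The growth in $n$ is therefore linear, as conjectured; for $p=3$ the bound is $6n+3$. We obtain the conjectured bound itself for nonsingular spaces, for every $k$ prime to the characteristic (Theorem~\ref{nonsing}), and for some classes of singular spaces (Proposition~\ref{exact}). We do not obtain the conjectured constant for all singular spaces.

In Section~\ref{sec:index} we extend to forms of degree $p$, singular ones included, the consequence of Merkurjev's index reduction theorem \cite{Merkurjev} that a division algebra survives over the function field of a large quadric. As an application we construct, for every $r \geq 3$, a field satisfying Matzri's hypothesis over which some class needs $2p^{r-3}$ symbols. Hence no argument that uses only this hypothesis, whether through Kummer spaces or not, can improve his bound by more than a factor of $p^2/2$.

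The proof plays two estimates for the singular locus of $f_V$ against each other. Section~\ref{sec:hilb} shows that its codimension is at most $(p-1)n+1$. We evaluate a standard identity for Hilbert series (see \cite{AB}, and \cite{MPSW} for hypersurfaces) at a root of unity, keeping track of the Brauer class. The closest earlier result is a recent divisibility theorem for ranks of Ulrich bundles on smooth hypersurfaces \cite{Ulrich}, which in characteristic $0$ gives the bound $2(p-1)n+1$. Section~\ref{sec:aniso} shows that the codimension is at least $\dim V/\binom{p}{2}$. There we use the Taylor expansion at a singular point, as Kazhdan, Lampert and Polishchuk \cite{KLP} do, together with an interpolation argument. Interpolation has been used to compare ranks of tensors over different fields in \cite{CY1} and \cite{MZ}. Chen and Ye \cite{CY2} bound the strength of a form over a perfect infinite field linearly by the codimension of its singular locus. In characteristic $0$ their theorem could be combined with \cite{Ulrich} to give some linear bound for $\dim V$, although we have not seen this observed. Our proofs use neither result.

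\section{Kummer subspaces and their forms}\label{sec:forms}

Throughout, $F$ is an infinite field with algebraic closure $\Fb$, and $p$ is an odd prime different from its characteristic. Division algebras are central and finite dimensional. We write $\nu_\ell$ for the $\ell$-adic valuation on $\Z$. The following facts are standard; see \cite[Chapters 2 and 4]{GS}.
\begin{enumerate}
\item[(A)] The dimension of a finite dimensional module over a central simple algebra $A$ is a multiple of $\deg(A)\ind(A)$.
\item[(B)] $\nu_\ell(\ind(A \otimes A)) = \nu_\ell(\ind A)$ for every odd prime $\ell$.
\item[(C)] A division algebra of degree $p^n$ remains a division algebra over purely transcendental extensions, and over finite extensions of degree prime to $p$.
\end{enumerate}

\subsection{The singular locus}

Let $v_1,\dots,v_d$ be a basis of a $k$-Kummer space $V \subseteq A$. Since $F$ is infinite,
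\begin{equation}\label{clifford}
(\lam_1 v_1+\cdots+\lam_d v_d)^k = f_V(\lam_1,\dots,\lam_d)
\end{equation}
is an identity in $A[\lam_1,\dots,\lam_d]$. In particular it remains valid after extending scalars.

\begin{defn}
Let $g$ be a nonzero form of degree at least $2$ in $e$ variables. We write $\Sing(g) \subseteq \Fb^{\,e}$ for the set of common zeros of $g$ and its partial derivatives. The codimension of $\Sing(g)$ is the {\bf Birch rank} $\Brk(g)$.
\end{defn}

Thus $1 \leq \Brk(g) \leq e$, and $\Brk(g)=e$ exactly when $g$ is nonsingular. The Birch rank does not change under field extensions.

\begin{rem}\label{standard}
Suppose $\rho \in F$ is a primitive $p$th root of unity, and let
$$A = \bigotimes_{j=1}^n F[x_j,y_j : x_j^p=\alpha_j,\ y_j^p=\beta_j,\ y_jx_j=\rho x_jy_j].$$
The standard spaces of \cite{Matzri} and \cite{Chapman} are given by $V_0=F$ and $V_j = F[x_j]y_j+V_{j-1}x_j$. For $c \in F[x_j]$ and $v \in V_{j-1}$ one has
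$$(cy_j+vx_j)^p = \beta_j \Norm_{F[x_j]/F}(c)+\alpha_j v^p.$$
For $n \geq 1$ the space $V_n$ is $p$-Kummer of dimension $pn+1$, and over $\Fb$ its exponentiation form is equivalent to
$$\lam_0^p+\sum_{j=1}^n \lam_{j1}\lam_{j2}\cdots\lam_{jp}.$$
A point is singular when $\lam_0=0$ and at least two factors of each product vanish. So the singular locus is a union of linear subspaces of codimension $2n+1$. Allowing only $c \in F+Fx_j$ at each step gives a subspace of dimension $2n+1$ whose form is diagonal and nonsingular.
\end{rem}

\subsection{Anisotropy}

\begin{defn}
A form over $F$ is {\bf $p$-anisotropic} if it has no nontrivial zero over any finite extension of $F$ of degree prime to $p$.
\end{defn}

\begin{lem}\label{kummeraniso}
The exponentiation form of a Kummer subspace of a division algebra of degree $p^n$ is $p$-anisotropic.
\end{lem}
\begin{proof}
By \eqref{clifford}, a nontrivial zero over $F'$ is a nonzero nilpotent element of the algebra extended to $F'$. By (C) there is none when $[F':F]$ is prime to $p$.
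\end{proof}

Zeros over such extensions will be produced by B\'ezout's theorem.

\begin{lem}\label{bezout}
Let $K$ be a field and $Y \subseteq \PP^m_K$ an integral closed subvariety of degree prime to $p$. Let $h_1,\dots,h_s$ be forms of degrees prime to $p$, where $s \leq \dim Y$. Then $Y \cap \{h_1=\cdots=h_s=0\}$ contains an integral closed subvariety of dimension at least $\dim Y-s$ and degree prime to $p$. It also contains a closed point of degree prime to $p$.
\end{lem}
\begin{proof}
For the first claim we may assume by induction that $s=1$. If $h_1$ vanishes on $Y$, take $Y$ itself. Otherwise the components $Y_i$ of $Y \cap \{h_1=0\}$ have dimension $\dim Y-1$, and $\sum m_i \deg Y_i = \deg Y \cdot \deg h_1$ for suitable multiplicities $m_i$. Hence some $\deg Y_i$ is prime to $p$. For the second claim, continue to cut by hyperplanes until the dimension is $0$.
\end{proof}

\section{An upper bound for the Birch rank}\label{sec:hilb}

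Let $S=F[\lam_1,\dots,\lam_e]$, with its usual grading. Fix a nonzero form $g \in S$ of degree $k \geq 2$, and put $R=S/(g)$. For a finitely generated graded $S$-module $M$, we write $H_M(t)=\sum_i \dim_F(M_i)\,t^i$ for the Hilbert series. In particular $H_R=(1-t^k)/(1-t)^e$. When a central simple algebra acts on a graded module, it acts in degree $0$.

\subsection{Hilbert series}

\begin{lem}\label{series}
Let $B$ be a central simple $F$-algebra, and let $M$ be a finitely generated graded right $B \otimes S$-module whose support has dimension at most $s$. Then
$$(1-t)^s H_M(t) \in \deg(B)\ind(B)\,\Z[t,t^{-1}].$$
\end{lem}
\begin{proof}
The left side is a Laurent polynomial by the Hilbert--Serre theorem. Every $M_i$ is a $B$-module, so by (A) all the coefficients of $H_M$ are multiples of $\deg(B)\ind(B)$.
\end{proof}

\begin{prop}\label{key}
Let $A$ be a central simple $F$-algebra of degree $N$. Suppose there is a finitely generated graded right $A \otimes R$-module $M$ with
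$$H_M(t)=\frac{N^2P(t)}{(1-t)^{e-1}}, \qquad P \in \Z[t,t^{-1}], \quad P(1)=1.$$
Then for every prime $\ell$ dividing $k$,
$$\Brk(g) \leq (\ell-1)\bigl(2\nu_\ell(N)-\nu_\ell(\ind(A \otimes A))\bigr)+2.$$
\end{prop}
\begin{proof}
Put $c=\Brk(g)$, $I=\ind(A \otimes A)$ and $T_j=\Tor_j^R(M,M)$. The algebra $A$ acts $R$-linearly on each of the two arguments, and the two induced actions on $T_j$ commute. So $T_j$ is a finitely generated graded right module over $(A \otimes A) \otimes S$.

We need three properties of these modules. First, if a prime $\mathfrak{q}$ of $R$ does not contain all the partial derivatives of $g$, then $R_{\mathfrak{q}}$ is regular of dimension less than $e$. Hence for $j \geq e$ the support of $T_j$ has dimension at most $e-c$.

Second, the change of rings from $S$ to $R$ gives exact sequences of graded modules
$$\Tor_j^S(M,M) \to T_j \to T_{j-2}(-k) \to \Tor_{j-1}^S(M,M).$$
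The outer terms vanish for $j \geq e+2$. Therefore $H_{T_{j+2}}=t^kH_{T_j}$ for $j \geq e$.

Third, let $b_j(t)$ be the Laurent polynomial counting the generators, by degree, of the $j$th term in a minimal graded free resolution of $M$ over $R$. Then $H_M=H_R\sum_j(-1)^jb_j$. Tensoring the resolution with $M$ gives
$$\frac{H_M^2}{H_R}=\sum_{j \geq 0}(-1)^jb_jH_M=\sum_{j \geq 0}(-1)^jH_{T_j}.$$
These sums make sense in $\Z((t))$, because each power of $t$ occurs in only finitely many terms.

Split the last sum at $j=e$. By the second property, the terms with $j \geq e$ add up to $(-1)^e(H_{T_e}-H_{T_{e+1}})/(1-t^k)$. Now apply Lemma~\ref{series} with $B=A \otimes A$, taking $s=e$ for $j<e$ and $s=e-c$ for $j=e,e+1$. We obtain $U,W \in \Z[t,t^{-1}]$ such that
$$\frac{N^4(1-t)^2P^2}{(1-t)^e(1-t^k)}=N^2I\left(\frac{U}{(1-t)^e}+\frac{W}{(1-t)^{e-c}(1-t^k)}\right).$$
Clearing denominators,
$$N^2(1-t)^2P^2=I\bigl((1-t^k)U+(1-t)^cW\bigr).$$
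Substitute for $t$ a complex root of unity $\zeta$ of order $\ell$. Since $\zeta^k=1$,
$$N^2(1-\zeta)^2P(\zeta)^2 \in I\,(1-\zeta)^c\,\Z[\zeta].$$
Consider the valuation of $\Z[\zeta]$ at the prime ideal $(1-\zeta)$. The value of $\ell$ is $\ell-1$, and the value of $P(\zeta)$ is $0$ because $P(\zeta) \equiv P(1)=1$. Thus
$$2(\ell-1)\nu_\ell(N)+2 \geq (\ell-1)\nu_\ell(I)+c. \qedhere$$
\end{proof}

\subsection{Exponentiation forms}

\begin{prop}\label{brkkummer}
Assume that $k$ is invertible in $F$. Let $f$ be a nonzero form of degree $k$ in $d$ variables, and let $A$ be a central simple algebra with elements $v_1,\dots,v_d$ such that $(\sum \lam_iv_i)^k=f(\lam_1,\dots,\lam_d)$. Then for every prime $\ell$ dividing $k$,
$$\Brk(f) \leq (\ell-1)\bigl(2\nu_\ell(\deg A)-\nu_\ell(\ind(A \otimes A))\bigr)+1.$$
\end{prop}
\begin{proof}
Take $e=d+1$ and $g=\lam_e^k-f$. Then $\Sing(g)=\Sing(f) \times \{0\}$, so $\Brk(g)=\Brk(f)+1$. Let $v=\sum_{i \leq d}\lam_iv_i$ and
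$$M=(A \otimes S)/(\lam_e-v)(A \otimes S).$$
The central element $g=\lam_e^k-v^k$ is a right multiple of $\lam_e-v$, so it annihilates $M$. The element $\lam_e-v$ is homogeneous of degree $1$, and it is not a zero divisor since it is monic in $\lam_e$. Hence $H_M=\deg(A)^2/(1-t)^{e-1}$, and Proposition~\ref{key} applies with $P=1$.
\end{proof}

When $A$ is a division algebra and $\ell$ is odd, (B) cuts the main term of this bound in half. That is what the conjecture requires.

\begin{cor}\label{brkdiv}
Assume that $k$ is invertible in $F$, and let $V \neq 0$ be a $k$-Kummer subspace of a division algebra $D$. If $\ell$ is an odd prime dividing $k$, then
$$\Brk(f_V) \leq (\ell-1)\nu_\ell(\deg D)+1.$$
If $k$ is even, then $\Brk(f_V) \leq 2\nu_2(\deg D)+1$.
\end{cor}

\begin{thm}\label{nonsing}
Assume that $k$ is invertible in $F$. Every nonsingular $k$-Kummer subspace of a division algebra of degree $k^n$ has dimension at most $kn+1$. If $k=p$, the dimension is at most $(p-1)n+1$.
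\end{thm}
\begin{proof}
Here $\dim V=\Brk(f_V)$. Choose a prime $\ell$ dividing $k$, and let $a=\nu_\ell(k)$. By Corollary~\ref{brkdiv}, $\dim V \leq (\ell-1)an+1$ if $\ell$ is odd, and $\dim V \leq 2an+1$ if $\ell=2$. In both cases the coefficient of $n$ is at most $\ell^a \leq k$.
\end{proof}

By Remark~\ref{standard}, the bound for $k=3$, which is $2n+1$, is attained in every division algebra that is a tensor product of $n$ symbol algebras of degree $3$.

\section{A lower bound for the Birch rank}\label{sec:aniso}

The standard spaces are singular, so Theorem~\ref{nonsing} does not cover even the basic examples. In this section we show that the singular locus of a $p$-anisotropic form of degree $p$ cannot be too large. The difficulty is that singular points exist only over extensions, where the form is isotropic. The following proposition carries information back to $F$, at a cost that does not depend on the degree of the extension.

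For a projective variety $Y$ we write $\hat{Y}$ for its affine cone. A polynomial has multiplicity at least $\mu$ at a point if it lies in the $\mu$th power of the maximal ideal of that point.

\subsection{Subvarieties of degree prime to $p$}

\begin{prop}\label{interp}
Let $f$ be a $p$-anisotropic form of degree $p$ in $d$ variables over $F$. Let $Y \subseteq \PP^{d-1}_{\Fb}$ be an integral closed subvariety of codimension $j$ and degree prime to $p$. Suppose that $f$ has multiplicity at least $\mu$ at every point of $\hat{Y}$, where $1 \leq \mu \leq p$. Then
$$\mu d \leq pj.$$
\end{prop}
\begin{proof}
Finite purely inseparable extensions have degree prime to $p$, so $f$ remains $p$-anisotropic over the perfect closure of $F$. We may therefore assume that $F$ is perfect. Then $Y$ is defined over a finite separable extension $K=F(\theta)$, say of degree $m$. Let $\sigma_1,\dots,\sigma_m$ be the embeddings of $K$ into $\Fb$ over $F$, and put $\theta_i=\sigma_i(\theta)$. Let $\hat{Y}_i$ be the conjugate of $\hat{Y}$ by $\sigma_i$. Since $f$ is defined over $F$, it has multiplicity at least $\mu$ at every point of every $\hat{Y}_i$.

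Regard $W=K^d$ as a vector space over $F$. The embeddings $\sigma_i$ identify $W \otimes_F \Fb$ with the product of $m$ copies of $\Fb^{\,d}$. The subvariety
$$\hat{Y}_1 \times \cdots \times \hat{Y}_m \subseteq W \otimes_F \Fb$$
is an irreducible cone of codimension $mj$, and it is stable under $\Gal(\Fb/F)$. So it is the cone over an integral $F$-subvariety $Y' \subseteq \PP(W)$ of dimension $m(d-j)-1$. The homogeneous coordinate ring of the product is the tensor product of those of the factors. Hence $\deg Y'=(\deg Y)^m$, which is prime to $p$.

Let $r=\lceil \mu m/p \rceil$, so that $1 \leq r \leq m$, and consider
$$W_0=(F+F\theta+\cdots+F\theta^{r-1})^d \subseteq W.$$
Suppose that $\mu d>pj$. Then $rd>mj$, and so
$$\dim Y'=md-mj-1 \geq (m-r)d.$$
The subspace $W_0$ is cut out by $(m-r)d$ linear forms. By Lemma~\ref{bezout}, $Y' \cap \PP(W_0)$ has a point over some extension $F' \subseteq \Fb$ of degree prime to $p$. Such a point is given by a nonzero vector polynomial $v(T) \in F'[T]^d$ of degree less than $r$ satisfying
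$$v(\theta_i) \in \hat{Y}_i \qquad (1 \leq i \leq m).$$

The polynomial $f(v(T))$ vanishes to order at least $\mu$ at each of the $m$ distinct points $\theta_i$. Its degree is at most $p(r-1)<\mu m$. Therefore $f(v(T))=0$, and the leading coefficient of $v(T)$ is a nontrivial zero of $f$ over $F'$. This is a contradiction.
\end{proof}

\begin{rem}
Equality holds, with $\mu=1$, for the norm form of a field extension of degree $p$ (take $j=1$), and for the reduced norm of a division algebra of degree $p$ (take the matrices with a zero row, so that $j=p$). In the second case the proposition, with Lemma~\ref{bezout}, recovers the theorem of Chen and Zhao \cite{CZ} that the $p \times p$ determinant is not a sum of fewer than $p$ products of forms of positive degree.
\end{rem}

\subsection{Singular points}

The next lemma is a variant of \cite[Lemma 2.3]{KLP}. We halve the number of equations by using that $f$ vanishes twice along its singular locus.

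\begin{lem}\label{taylor}
Let $f$ be a nonzero form of degree $p$ over $\Fb$, and let $c=\Brk(f)$. Then $f$ lies in an ideal generated by at most $c(p-1)/2$ forms, each of degree between $1$ and $(p-1)/2$.
\end{lem}
\begin{proof}
Let $Z$ be an irreducible component of $\Sing(f)$ of codimension $c$, and let $z$ be a smooth point of $Z$. In the local ring $\mathcal{O}$ of the affine space at $z$, the ideal $J$ of $Z$ is generated by elements $g_1,\dots,g_c$ whose differentials are linearly independent at $z$.

Write $f=\sum g_ih_i$ with $h_i \in \mathcal{O}$. At every point $z' \in Z$ near $z$ we have
$$0=df_{z'}=\sum_i h_i(z')\,(dg_i)_{z'},$$
and so $h_i(z')=0$. Thus $h_i \in J$, and $f=\sum_{i,j}g_ig_jh_{ij}$ with $h_{ij} \in \mathcal{O}$.

Expand this identity as a power series in $u$ at the point $z+u$. Write $g_i(z+u)=\sum_{a \geq 1}g_{i,a}(u)$, with $g_{i,a}$ homogeneous of degree $a$. The part of degree $p$ of $f(z+u)$ is $f(u)$. Hence $f(u)$ is a sum of multiples of products $g_{i,a}g_{j,b}$ with $a+b \leq p$. In each product one of $a,b$ is at most $(p-1)/2$. So $f$ lies in the ideal generated by the $g_{i,a}$ with $1 \leq i \leq c$ and $1 \leq a \leq (p-1)/2$.
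\end{proof}

\begin{thm}\label{brkaniso}
Every $p$-anisotropic form $f$ of degree $p$ in $d$ variables satisfies
$$d \leq \binom{p}{2}\Brk(f).$$
\end{thm}
\begin{proof}
Let $s=\Brk(f)(p-1)/2$, so that the claim is $d \leq ps$. We may assume that $s \leq d-1$. The forms given by Lemma~\ref{taylor} have degrees prime to $p$. By Lemma~\ref{bezout}, applied to $\PP^{d-1}_{\Fb}$, their common zero set contains an integral subvariety $Y$ of codimension at most $s$ and degree prime to $p$. Since $f$ vanishes on $Y$, Proposition~\ref{interp} with $\mu=1$ gives $d \leq ps$.
\end{proof}

\section{Kummer subspaces of division algebras of degree $p^n$}\label{sec:main}

We now combine the two bounds.

\begin{thm}\label{main}
Let $D$ be a division algebra of degree $p^n$ over a field of characteristic different from $p$. Every $p$-Kummer subspace $V$ of $D$ satisfies
$$\dim V \leq \binom{p}{2}\bigl((p-1)n+1\bigr).$$
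\end{thm}
\begin{proof}
We may assume that $V \neq 0$. Then $D$ is not commutative, so its center is infinite. By Lemma~\ref{kummeraniso} the form $f_V$ is $p$-anisotropic, and Theorem~\ref{brkaniso} gives $\dim V \leq \binom{p}{2}\Brk(f_V)$. By Corollary~\ref{brkdiv}, $\Brk(f_V) \leq (p-1)n+1$.
\end{proof}

For many singular spaces the same ingredients give the conjectured value.

\begin{prop}\label{exact}
Let $V \neq 0$ be a $p$-Kummer subspace of a division algebra of degree $p^n$. Then $\dim V \leq pn+1$ in each of the following cases:
\begin{enumerate}
\item the cone $\Sing(f_V)$ has dimension at most $n$;
\item $p=3$, and some irreducible component of $\Sing(f_V)$ of maximal dimension is the cone over a variety of degree prime to $3$.
\end{enumerate}
\end{prop}
\begin{proof}
In the first case $\dim V \leq \Brk(f_V)+n \leq pn+1$ by Corollary~\ref{brkdiv}. In the second case apply Proposition~\ref{interp} to the given component, with $\mu=2$. This gives $2\dim V \leq 3\Brk(f_V) \leq 6n+3$, and so $\dim V \leq 3n+1$.
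\end{proof}

For $p=3$, the standard space $V_n$ of Remark~\ref{standard} satisfies both conditions and has dimension exactly $3n+1$.

\begin{rem}
The reduced norm of a division algebra of degree $p$ is $p$-anisotropic, and it has $p^2$ variables and Birch rank $4$. So the constant $\binom{p}{2}$ in Theorem~\ref{brkaniso} cannot be replaced by anything smaller than $p^2/4$. For $p=3$, Corollary~\ref{brkdiv} is sharp by Remark~\ref{standard}. A proof of the full conjecture must therefore use more about $f_V$ than its anisotropy and its Birch rank.
\end{rem}

The Clifford algebra of a form $f$ of degree $p$ in $d$ variables is generated by elements $v_1,\dots,v_d$, subject to the relations expressing that $(\sum\lam_iv_i)^p=f$. Its simple images need not be division algebras, but the argument still applies to them.

\begin{cor}
Let $f$ be a $p$-anisotropic form of degree $p$ in $d$ variables. If its Clifford algebra has a finite dimensional simple image of degree $N$, then
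$$d \leq \binom{p}{2}\bigl(2(p-1)\nu_p(N)+1\bigr).$$
In particular, the least such $N$ grows at least exponentially with $d$.
\end{cor}
\begin{proof}
Proposition~\ref{brkkummer}, applied over the center of the image, gives $\Brk(f) \leq 2(p-1)\nu_p(N)+1$. Now apply Theorem~\ref{brkaniso} over $F$.
\end{proof}

\section{Index reduction and the symbol length}\label{sec:index}

By Merkurjev's theorem \cite{Merkurjev}, a division algebra of degree $2^n$ remains a division algebra over the function field of any nondegenerate quadratic form in more than $2n+2$ variables. In degree $p$ we put
$$u(p,n)=\binom{p}{2}\bigl((p-1)n+2\bigr).$$
In this section $g$ is a form of degree $p$ in $e \geq 2$ variables, and $X \subseteq \PP^{e-1}_F$ is the hypersurface $g=0$. We keep the notation $R=S/(g)$.

\begin{lem}\label{reduction}
Let $D$ be a division algebra of degree $p^n$, and assume that $g$ is irreducible. If $D \otimes F(X)$ is not a division algebra, then $\Brk(g) \leq (p-1)n+2$.
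\end{lem}
\begin{proof}
Put $N=p^n$. The index of $D \otimes F(X)$ divides $N/p$, so this algebra has a right ideal $J$ of dimension $N^2/p$ over $F(X)$. Let $L$ be the field of fractions of $R$. It contains $F(X)$ as the field of quotients of homogeneous elements of equal degree. Choose a nonzero $x \in R_1$, and define
$$M_i=(D \otimes R_i) \cap x^iJ \subseteq D \otimes L, \qquad M=\bigoplus_{i \geq 0}M_i.$$
Since $R_j \subseteq x^jF(X)$, this is a graded right ideal of $D \otimes R$. Any element of $J$, multiplied by a suitable nonzero homogeneous element of $R$, lies in $M$. So $ML=JL$, and $M$ has rank $N^2/p$ over $R$.

By Lemma~\ref{series}, $H_M=N^2P/(1-t)^{e-1}$ with $P \in \Z[t,t^{-1}]$. The multiplicity $N^2P(1)$ of $M$ is its rank times the multiplicity $p$ of $R$. Hence $P(1)=1$. The claim follows from Proposition~\ref{key} and (B).
\end{proof}

We say that $X$ is a cone if it has a point of multiplicity $p$ over $\Fb$. In that case $g$ can be written over $\Fb$ in fewer variables.

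\begin{thm}\label{index}
Let $D$ be a division algebra of degree $p^n$, and let $g$ be an irreducible form of degree $p$ in more than $u(p,n)$ variables. If $g$ is $p$-anisotropic, or more generally if $X$ is not a cone, then $D \otimes F(X)$ is a division algebra.
\end{thm}
\begin{proof}
If $g$ is $p$-anisotropic, then $\Brk(g)>(p-1)n+2$ by Theorem~\ref{brkaniso}, and Lemma~\ref{reduction} applies. (In this case $X$ is not a cone. Its vertex would be a linear space defined over the perfect closure of $F$, and would give a zero of $g$ of degree prime to $p$.)

Otherwise $g$ has a nontrivial zero over an extension $F'$ of degree prime to $p$. Choose coordinates $\lam_1',\dots,\lam_e'$ over $F'$ in which this zero is $(1,0,\dots,0)$. The degree of $g$ in $\lam_1'$ is less than $p$, and it is positive because $X$ is not a cone. So $g$, as a polynomial in $\lam_1'$ over $E=F'(\lam_2',\dots,\lam_e')$, has a root in an extension $L/E$ of degree less than $p$. By (C), $D \otimes L$ is a division algebra.

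The root defines a homomorphism $R \to L$ whose image has transcendence degree $e-1$ over $F$. As $R$ is a domain of dimension $e-1$, this homomorphism is injective. Thus $F(X)$ embeds in $L$, and $D \otimes F(X)$ has no zero divisors.
\end{proof}

\begin{rem}
The linear dependence on $n$ is necessary. If $D$ is a division algebra as in Remark~\ref{standard}, the form $g=\lam^p-f_{V_n}$ in $pn+2$ variables is irreducible and does not define a cone. Over $F(X)$ there is a noncentral $v$ with $\prod_i(v-\rho^i\lam)=0$, so $D \otimes F(X)$ is not a division algebra.
\end{rem}

We can now imitate Merkurjev's construction of fields with prescribed $u$-invariant.

\begin{thm}\label{field}
For every $n \geq 1$ there is a field $F \supseteq \mathbb{C}$ with the following properties:
\begin{enumerate}
\item some tensor product of $n$ symbol algebras of degree $p$ over $F$ is a division algebra;
\item every form of degree $p$ over $F$ in more than $u(p,n)$ variables is isotropic;
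\item every form of degree prime to $p$ over $F$ in at least two variables is isotropic.
\end{enumerate}
\end{thm}
\begin{proof}
Let $E_0=\mathbb{C}(\alpha_1,\beta_1,\dots,\alpha_n,\beta_n)$, and let $D$ be the generic tensor product of $n$ symbol algebras of degree $p$ over $E_0$. It is a division algebra (see \cite[Section 2]{CU}). Call an extension $E$ of $E_0$ admissible if $D \otimes E$ is a division algebra. The union of a chain of admissible fields is admissible.

Let $E$ be admissible, and let $g$ be a form over $E$ of the kind considered in (2) or (3). We claim that $g$ is isotropic over some admissible extension of $E$. If $g$ is not $p$-anisotropic, this follows from (C). Suppose that it is. By Lemma~\ref{bezout}, $g$ has no factor of degree prime to $p$. So it is an irreducible form of the kind considered in (2), and $E(X)$ is admissible by Theorem~\ref{index}. This proves the claim.

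Well-order the forms of these two kinds over $E$ and apply the claim by transfinite induction. This gives an admissible extension $E'$ over which all of them are isotropic. Put $E_{i+1}=E_i'$ and $F=\bigcup_iE_i$. Then $F$ is admissible, and every form over $F$ is defined over some $E_i$.
\end{proof}

\begin{cor}\label{symbol}
Let $r \geq 3$. Consider the fields that contain a primitive $p$th root of unity and over which every form of degree $p$ in more than $p^r$ variables is isotropic. Let $\Lambda$ be the largest symbol length of a Brauer class of exponent $p$ over such a field. Then
$$2p^{r-3} \leq \Lambda \leq p^{r-1}-1.$$
\end{cor}
\begin{proof}
The upper bound is Matzri's theorem \cite[Section 3]{Matzri}, stated in the introduction. For the lower bound take $n=2p^{r-3}$ in Theorem~\ref{field}. Since $r \geq 3$,
$$u(p,n)=p^{r-2}(p-1)^2+p(p-1) \leq p^r.$$
The division algebra in that theorem has exponent $p$ and index $p^n$, so its class is not a product of fewer than $n$ symbols.
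\end{proof}

Theorem~\ref{field} says nothing about forms whose degree is a proper multiple of $p$, and we do not claim that these fields are $C_r$. It shows that any bound on the symbol length over $C_r$ fields that is subexponential in $r$ would have to make use of such forms.

\section*{Bibliography}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
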